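# Minimizing the total incidence of an epidemic under general intervention costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how to minimize the number of infections in an SIR epidemic when the cost of an intervention is an arbitrary function of its level. For every lower semicontinuous cost function, convex or not, and every budget up to a critical value, there is exactly one optimal strategy. It tightens restrictions and then relaxes them, following one scalar differential equation. For convex costs we also solve the problem under a cap on prevalence. The key result is that Pontryagin's necessary conditions are sufficient for strict global optimality, although the problem is not convex. An integral test decides whether a finite budget can prevent all overshoot beyond herd immunity: this is impossible for linear costs but possible for quadratic ones. We also prove that every integrable strategy has a unique best rearrangement in time, and that switching costs of two natural types lead to single-peaked optima. These results answer a question of Britton and Leskelä.

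## 1 Introduction

Restrictions on social contacts slow down an epidemic, but their price is rarely proportional to their effect. The first few per cent of transmission may be cheap to remove and the last few very expensive. Often only a few tiers of restrictions are available, and each change of rules has its own cost. This article addresses the following questions.

> *How should a given budget be spent when costs are not proportional to the level of intervention? Is there only one best strategy, and how can it be recognized?*

We use the SIR model [1] with transmission rate $\beta$ and recovery rate $\gamma$. A *strategy* is a measurable function $u:[0,\infty)\to[0,1]$, giving the fraction of transmission prevented at each time. Strategies that agree almost everywhere are identified. We measure time in units of $1/\gamma$, and write $s$ and $i$ for the susceptible and infectious shares multiplied by $\mathcal R_0=\beta/\gamma$. Then
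$$
s'=-(1-u)si,\qquad i'=(1-u)si-i, \tag{1}
$$
with $s(0)=s_0>0$ and $i(0)=i_0>0$. Herd immunity means $s\le1$. The *total incidence* is $J(u)=1-s(\infty)/s_0$.

A *cost function* is a lower semicontinuous map $c:[0,1]\to[0,\infty]$ such that $c(0)=0$, $c(a)>0$ for $a>0$, and
$$\bar a=\sup\{a:c(a)<\infty\}>0.$$
Levels of infinite cost are unavailable. The cost of a strategy is $C(u)=\int_0^\infty c(u(t))\,dt$. Given a budget $0<B<\infty$ and a prevalence cap $M\le\infty$, we study the problem
$$
\text{minimize } J(u)\quad\text{subject to}\quad C(u)\le B,\qquad \sup_{t\ge0} i(t)\le M. \tag{2}
$$
We assume throughout that $M$ exceeds the peak prevalence under the permanent intervention $u\equiv\bar a$. In particular, $i_0<M$.

### 1.1 Linear costs

Britton and Leskelä [2] solved (2) for $M=\infty$ and $c(a)=a$ on $[0,\bar a]$, building on [3,4]. The optimum is a single lockdown,
$$
u(t)=\begin{cases}0,& t\in(0,t_1]\quad\text{(wait)}\\ \bar a,& t\in(t_1,t_2]\quad\text{(suppress)}\\ 0,& t\in(t_2,\infty)\quad\text{(relax).}\end{cases} \tag{3}
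$$
Bliman et al. [5] obtained this shape by other methods, and also treated a transmission rate that changes once.

Miclo, Spiro, and Weibull [6] found the cheapest way to respect a cap under a linear cost. It contains a *maintain* phase $u=1-1/s$, during which prevalence is constant. Molina and Rapaport [7] solved the dual problem of minimizing the peak. Freddi and Goreac [8] added total incidence to the objective and found an optimum with a maintain phase between two lockdowns.

### 1.2 Nonlinear costs

Britton and Leskelä [2, Section 4] posed nonlinear costs and switching costs as an open problem, and expected nonlinearity to change the conclusions qualitatively.

The closest earlier result is due to Kruse and Strack [9], who used the maximum principle to give conditions under which optimal policies are single-peaked. Freddi [10] proved uniqueness of optimal controls over short time horizons. Ketcheson [11] treated nonlinear costs numerically, and Godara, Herminghaus, and Heidemann [12] studied them under a cap by variational and numerical methods.

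The main obstacle is that these control problems are not convex, even when $c$ is [13]. A solution of the necessary conditions could therefore be only a local optimum, or one of several optima. We show that neither happens in problem (2).

## 2 Theoretical results

### 2.1 Optimal intervention strategy

Every strategy of finite cost satisfies $s(\infty)\le1$ (Lemma 7). We call $1-s(\infty)$ the *overshoot*. The *critical budget* is the cost of avoiding overshoot altogether:
$$
B_*=\inf\{C(u):\ s(\infty)=1,\ \textstyle\sup_t i(t)\le M\},\qquad \inf\emptyset=\infty.
$$
If $B_*$ is finite, then the optimum for $B=B_*$ has no overshoot, so a larger budget brings no benefit. A strategy is *single-peaked* if it is nondecreasing up to some time and nondecreasing afterwards.

**Theorem 1.** *Let $c$ be any cost function if $M=\infty$, and any convex cost function if $M<\infty$. Assume that $B\le B_*$ and that the constraints in (2) can be met. Then (2) has exactly one solution $u$. It satisfies $C(u)=B$, and for some $0\le t_1\le t_2\le t_3<\infty$,*
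$$
u\ \text{ is }\ \begin{cases}\text{nondecreasing}&\text{on }(0,t_1)\quad\text{(tighten)}\\ \text{equal to }1-1/s,\text{ with } i=M,&\text{on }(t_1,t_2)\quad\text{(maintain)}\\ \text{nondecreasing}&\text{on }(t_2,t_3)\quad\text{(tighten)}\\ \text{nonincreasing with limit }0&\text{on }(t_3,\infty)\quad\text{(relax).}\end{cases} \tag{4}
$$
*Herd immunity is not reached before $t_3$. Prevalence has a single wave and is strictly decreasing after $t_3$. If $M=\infty$, then $t_1=t_2=0$, so $u$ is single-peaked.*

### 2.2 Recognizing the optimum

Define
$$
h(x)=\min_{0\le a\le1}\{c(a)+(1-a)x\}. \tag{5}
$$
Let $u$ have finite cost and respect the cap. We call $u$ an *extremal* if there exist right-continuous functions $\phi\ge0$ and $\eta$, a locally absolutely continuous function $q$, and a finite measure $\mu\ge0$ concentrated on $\{t:i(t)=M\}$, such that
$$
s\eta-\phi=siq,\qquad q'=-(1-u)\phi/s,\qquad d\eta=(1-u)(s\eta-\phi)\,dt-d\mu, \tag{6}
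$$
and
$$
\eta=c(u)+(1-u)\phi=h(\phi)\quad\text{a.e.} \tag{7}
$$
These are Pontryagin's conditions with a vanishing Hamiltonian. The costates of $s$ and $i$ are $q$ and $\eta/i$, and $\phi$ is the marginal benefit of intervening. For $M=\infty$ the conditions reduce (Lemma 10) to
$$
\phi'=s\,h(\phi)-\phi,\qquad \phi\ge0,\qquad u(t)\text{ minimizes } a\mapsto c(a)-a\phi(t). \tag{8}
$$

**Theorem 2.** *Let $c$ be any cost function and let $u$ be an extremal. If $\tilde u\ne u$ respects the cap and $J(\tilde u)\le J(u)$, then $C(\tilde u)>C(u)$.*

The proof of Theorem 1 shows that the optimum is an extremal. By Theorem 2 it is the only extremal of cost $B$. Without a cap, it therefore suffices to find any solution of (1) and (8) that spends exactly the budget.

We can now say exactly when the conclusion of [2] remains true.

**Corollary 3.** *Let $M=\infty$. If $c(a)/a\ge c(\bar a)/\bar a$ for all $a\in(0,\bar a]$, then the optimum has the form (3) for every budget. Otherwise, a strategy of the form (3) is optimal for no budget.*

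### 2.3 Avoiding overshoot

Let $\bar c$ be the largest convex lower semicontinuous function below $c$.

**Theorem 4.** *Let $M=\infty$. If $B_*<\infty$, then*
$$
\int_0^\epsilon\frac{\bar c(a)}{a^2}\,da<\infty\quad\text{for some }\epsilon>0. \tag{9}
$$
*Conversely, if (9) holds and the permanent intervention $u\equiv\bar a$ gives $s(\infty)>1$, then $B_*<\infty$.*

### 2.4 Rearrangements and switching costs

A *rearrangement* of $u$ is a strategy that spends the same amount of time as $u$ above each level. The next result involves no cost function and no cap.

**Theorem 5.** *Every strategy $u$ with $\int_0^\infty u\,dt<\infty$ has a single-peaked rearrangement $u^*$ such that $J(u^*)<J(\tilde u)$ for every strategy $\tilde u\ne u^*$ satisfying*
$$
\int_0^\infty(\tilde u-a)_+\,dt\le\int_0^\infty(u-a)_+\,dt\quad\text{for all }a\in[0,1]. \tag{10}
$$

Condition (10) holds for all rearrangements of $u$. It also holds for strategies obtained by spreading the same effort more thinly over time.

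To model the cost of changing the rules, set $u=0$ before time zero. Let $\operatorname{Var}(u)$ be the essential total variation of $u$. Let $N(u)$ be its number of changes of level, which is infinite unless $u$ is a step function. For $\kappa_0,\kappa_1\ge0$, and with $0\cdot\infty=0$, define
$$K(u)=C(u)+\kappa_0N(u)+\kappa_1\operatorname{Var}(u).$$

**Theorem 6.** *Assume that $\kappa_0=0$ or that $c$ is convex. Then the minimum of $J$ subject to $K(u)\le B$ is attained by a single-peaked strategy, and every integrable minimizer is single-peaked.*

When $\kappa_0>0$, all minimizers are integrable.

## 3 Examples

### 3.1 Power costs

Let $M=\infty$ and $c(a)=a^p/p$ on $[0,\bar a]$. For $0<p\le1$, Corollary 3 gives a single lockdown. For $p>1$, equation (8) gives $u=\min\{\phi^{1/(p-1)},\bar a\}$ with $\phi>0$. Restrictions then begin immediately and never end completely.

For $p=2$, whenever $u<\bar a$,
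$$
\frac{u'}{u}=\frac{s+(1-u)s}{2}-1 .
$$
Thus restrictions should be tightened as long as the average of the reproduction numbers with and without them exceeds one.

Condition (9) holds exactly when $p>1$. Take $\mathcal R_0=3$ and an initial infectious share of $10^{-4}$, as in [2]. The other hypothesis of Theorem 4 then holds when
$$\bar a>1-\frac{\log s_0}{s_0+i_0-1}\approx0.451.$$
For such $\bar a$ and any $p>1$, a finite budget lowers total incidence from 94% all the way to the herd immunity bound of about two thirds. For $p\le1$ no finite budget does so.

### 3.2 Tiered restrictions

Let $M=\infty$ and let $c$ be finite at only finitely many levels. By Proposition 11(d), the optimum uses only the levels at the vertices of the graph of $\bar c$. It moves between neighbouring vertices $a<b$ when $\phi=(c(b)-c(a))/(b-a)$. It climbs through the tiers once and descends through them once.

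## 4 Discussion

The optimality of a maximal lockdown depends on the strongest measure being the cheapest per unit of effect. Without a cap, three other conclusions hold for every cost function and every budget up to the critical one. The optimum is unique, restrictions are never tightened again after being relaxed, and there is no second wave. A cap can create a second round of tightening, but for convex costs never a third.

Many studies minimize $C(u)+wJ(u)$ for a weight $w>0$. Any nonzero minimizer solves (2) with its own cost as the budget, and this budget is at most $B_*$. The weighted problem therefore reduces to choosing one number $B$. We do not claim that this number is unique.

Our structural results do not cover a nonconvex running cost combined with either a cap or a fixed charge per switch. Theorem 6 does not assert uniqueness. The proof of Theorem 2 uses the two-dimensional state space and the unlimited time horizon, so latent periods and a known vaccination date would need further ideas.

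## 5 Proofs

We write $v=1-u$ and $\psi(x)=x-1-\log x$. Up to constants, $V=i+\psi(s)$ is the *vulnerability* used in [2]. By (1),
$$
(s+i)'=-i,\qquad V'=-ui. \tag{11}
$$
Among strategies of finite cost, $J$ is a continuous and strictly increasing function of $V(\infty)$ (Lemma 7). Where a finite cap is needed in a formula, we replace $M=\infty$ by $s_0+i_0$, which is never reached. Tildes mark quantities associated with $\tilde u$.

The proof of Theorem 2 relies only on the appendices.

### 5.1 Proof of Theorem 1

(i) *Convex costs.* By Lemma 8, a weak-* limit of a minimizing sequence solves (2). The same argument shows that the infimum defining $B_*$ is attained when it is finite. In particular $B_*>0$, because $u\equiv0$ has positive overshoot.

Every solution $u$ has $C(u)=B$. If $s(\infty)=1$, this follows from $C(u)\ge B_*\ge B$. If $s(\infty)<1$, then any unused budget would allow an improvement, by Lemma 9.

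Consequently, no strategy respecting the cap has $J(\tilde u)\le J(u)$ and $C(\tilde u)<B$. Proposition 12 with $n=1$ now shows, after division by $\lambda_1$, that $u$ is an extremal. Theorem 2 gives uniqueness, and Proposition 11 gives the remaining statements.

(ii) *General costs.* Let $M=\infty$. The envelope $\bar c$ is a cost function, because $\bar c(a)\ge c_\epsilon(a-\epsilon)$ with $c_\epsilon>0$ as in Lemma 7. The functions $c$ and $\bar c$ have the same affine minorants, and hence the same $h$. They agree at $0$. They also agree at $1$, since for each $y<c(1)$ the function $y-L(1-a)$ lies below $c$ when $L$ is large.

If $h$ is differentiable at $x$, then every minimizer in (5), for either $c$ or $\bar c$, equals $1-h'(x)$. The two functions therefore agree at that level. By Proposition 11(d), every extremal for $\bar c$ satisfies $c(u)=\bar c(u)$ a.e. It is thus an extremal for $c$ with the same cost.

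If the critical budget of $\bar c$ is finite, we apply this to the optimum at that budget. Since $\bar c\le c$, it follows in all cases that $c$ and $\bar c$ have the same critical budget. For $B\le B_*$, the optimum for $\bar c$ is an extremal for $c$ of cost $B$. Theorem 2 and Proposition 11 complete the proof. ∎

### 5.2 Proof of Theorem 2

The proof is a verification argument in the tradition of Weierstrass and Carathéodory. Its particular feature is the way the two epidemics are matched. Early on we compare them at equal values of $s$, and later at equal values of $i$.

The claim is trivial if $u\equiv0$ or $C(\tilde u)=\infty$, so we exclude these cases.

(i) *Reduction to equal incidence.* Suppose that $J(\tilde u)<J(u)$. Choose $T$ with $\tilde V(T)=V(\infty)$. The strategy $\tilde u1_{[0,T]}$ has total incidence $J(u)$ and is strictly cheaper than $\tilde u$.

It also respects the cap. If $\tilde s(T)\le1$, then prevalence decreases after $T$. Otherwise $s_0>1$, and prevalence after $T$ is at most $V(\infty)$. In that case either $s(\infty)=1$ and $V(\infty)=0$, or $s(t)=1$ for some $t$ and $V(\infty)\le V(t)=i(t)\le M$.

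It therefore suffices to assume $\tilde s(\infty)=s(\infty)$ and to prove that $C(\tilde u)\ge C(u)$, with equality only if $\tilde u=u$.

(ii) *The basic inequality.* Let $t_*$ be the time in Proposition 11, and let $s_*,i_*,\eta_*$ be the values of $s,i,\eta$ at $t_*$. Let $\tilde t$ be the first time at which $\tilde s=s_*$. It is finite because $s_*>s(\infty)$.

For $x\in(s(\infty),s_0]$, let $\tau(x)$ be the first time at which $s=x$. Put $\sigma(t)=\tau(\tilde s(t))$, a nondecreasing function. A change of variables gives
$$
\int_0^{\tilde t}f(\sigma)|\tilde s'|\,dt=\int_{s_*}^{s_0}f(\tau(x))\,dx=\int_0^{t_*}f\,|s'|\,dt
$$
for Borel functions $f$ that are bounded or of one sign. The analogous identity holds on $(\tilde t,\infty)$ and $(t_*,\infty)$.

By right-continuity, $\eta(\theta)=h(\phi(\theta))$ at every time $\theta$. Hence, by (1) and (5), for a.e. $t$ and every $\theta$,
$$
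c(\tilde u)\ \ge\ \eta(\theta)-\tilde v\phi(\theta)\ =\ -\eta(\theta)(\log\tilde i)'+\Big(\eta(\theta)-\frac{\phi(\theta)}{\tilde s}\Big)\frac{|\tilde s'|}{\tilde i}. \tag{12}
$$
Here the quantities with tildes are evaluated at $t$. Equality holds when $\tilde u=u$ and $\theta=t$.

(iii) *Matching by susceptibles.* On $(0,\tilde t)$ we take $\theta=\sigma(t)$, which is less than $t_*$. Put $\tilde L=\log(\tilde i/M)\le0$ and $L=\log(i/M)$. By (6), inequality (12) becomes
$$
c(\tilde u)\ge-\eta(\sigma)\tilde L'+q(\sigma)\frac{i(\sigma)}{\tilde i}|\tilde s'|.
$$
Also by (6), $d\eta=q|s'|\,dt-d\mu$. Therefore
$$\eta(\theta)=G(s(\theta))-\mu[0,\theta],\qquad G(x)=\eta(0)+\int_x^{s_0}q(\tau(y))\,dy.$$

Let $t_\alpha=\min\{\tilde t,\inf\{t:\sigma(t)\ge\alpha\}\}$. Fubini's theorem and $\tilde L\le0$ give
$$
\int_0^{\tilde t}\mu[0,\sigma]\,\tilde L'\,dt=\int_{[0,t_*]}\big(\tilde L(\tilde t)-\tilde L(t_\alpha)\big)\,\mu(d\alpha)\ \ge\ \mu[0,t_*]\,\tilde L(\tilde t).
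$$
Integrating $G(\tilde s)\tilde L'$ by parts, we obtain
$$
\int_0^{\tilde t}c(\tilde u)\,dt\ge\eta(0)L(0)-\eta_*\tilde L(\tilde t)+\int_0^{\tilde t}q(\sigma)\Big(\frac{i(\sigma)}{\tilde i}+\tilde L\Big)|\tilde s'|\,dt.
$$

For $u$ itself, we integrate $c(u)=-\eta L'+q|s'|$ by parts. Since $L=0$ on the support of $\mu$,
$$
\int_0^{t_*}c(u)\,dt=\eta(0)L(0)-\eta_*L(t_*)+\int_0^{t_*}q\,(1+L)|s'|\,dt.
$$
Subtracting and changing variables yields
$$
\int_0^{\tilde t}c(\tilde u)\,dt-\int_0^{t_*}c(u)\,dt\ \ge\ -\eta_*\log\frac{\tilde i(\tilde t)}{i_*}+\int_0^{\tilde t}q(\sigma)\,\psi\Big(\frac{i(\sigma)}{\tilde i}\Big)|\tilde s'|\,dt. \tag{13}
$$

(iv) *Matching by prevalence.* On $[t_*,\infty)$ we have $q\le0$, the function $i$ decreases strictly to zero, and $\eta$ is continuous, nonnegative and nonincreasing. For $t>\tilde t$, define $\theta(t)\ge t_*$ by
$$i(\theta)=\min\{\tilde i(t),i_*\}.$$

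After $t_*$, equations (6), (7) and Lemma 10 give $(\eta/i)'=c(u)/i$ and $(\phi/i)'=s\,c(u)/i$. Hence, for any $\sigma,\theta\ge t_*$,
$$
\frac1{i(\theta)}\Big(\eta(\theta)-\frac{\phi(\theta)}{s(\sigma)}\Big)=q(\sigma)+D(\sigma,\theta),\qquad
D(\sigma,\theta)=\int_\sigma^\theta\frac{c(u(r))}{i(r)}\Big(1-\frac{s(r)}{s(\sigma)}\Big)dr. \tag{14}
$$
Because $s$ is nonincreasing, $D\ge0$ for either order of $\sigma$ and $\theta$.

We have $\sigma(t)>t_*$ whenever $\tilde s(t)<s_*$, and $\tilde s'=0$ a.e. on $\{\tilde s=s_*\}$. So on $(\tilde t,\infty)$ the last term of (12) equals $(q(\sigma)+R)|\tilde s'|$, where
$$
R=\Big(1-\frac{i(\theta)}{\tilde i}\Big)|q(\sigma)|+\frac{i(\theta)}{\tilde i}D(\sigma,\theta)\ \ge\ 0.
$$

Write $\eta(\theta)=g(\tilde i)$. The function $g$ is continuous, satisfies $0\le g\le\eta_*$, and equals $\eta_*$ on $[i_*,\infty)$. Therefore
$$F(y)=\int_{i_*}^y\frac{g(x)}{x}\,dx\ \ge\ \eta_*\log\frac{y}{i_*}\qquad\text{for all }y>0.$$
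Inequality (12) now reads $c(\tilde u)\ge-(F(\tilde i))'+(q(\sigma)+R)|\tilde s'|$.

For $u$ itself, $c(u)=-(F(i))'+q|s'|$. Both $C(u)$ and $\int_{t_*}^\infty q|s'|\,dt=\eta(\infty)-\eta_*$ are finite, so $F(0+)$ is finite. Integrating and subtracting gives
$$
\int_{\tilde t}^\infty c(\tilde u)\,dt-\int_{t_*}^\infty c(u)\,dt\ \ge\ \eta_*\log\frac{\tilde i(\tilde t)}{i_*}+\int_{\tilde t}^\infty R\,|\tilde s'|\,dt. \tag{15}
$$
The logarithmic terms cancel when we add (13) and (15). Since $q>0$ before $t_*$,
$$
C(\tilde u)-C(u)\ \ge\ \int_0^{\tilde t}q(\sigma)\,\psi\Big(\frac{i(\sigma)}{\tilde i}\Big)|\tilde s'|\,dt+\int_{\tilde t}^\infty R\,|\tilde s'|\,dt\ \ge\ 0. \tag{16}
$$

(v) *Equality.* Suppose that $C(\tilde u)=C(u)$. We first show that $\tilde V=V(\sigma)$ almost everywhere with respect to $|\tilde s'|\,dt$. Before $\tilde t$ this follows from (16), because $\psi$ vanishes only at $1$.

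If $\phi\equiv0$ on $[t_*,\infty)$, then $u=0$ after $t_*$, and equality in (12) gives $\tilde u=0$ after $\tilde t$. Both vulnerabilities then equal $V(\infty)$.

Otherwise, Proposition 11(b) gives $q(\sigma)<0$ whenever $\tilde s<s_*$. Thus $R=0$ implies $\tilde i=i(\theta)$ and $D(\sigma,\theta)=0$. Discard the countably many values that $s$ takes on an interval of positive length. For all other values of $\tilde s$, the equation $D=0$ forces $u=0$ a.e. between $\sigma$ and $\theta$.

Since $u$ is nonincreasing after $t_*$, there is $t_e\in[t_*,\infty]$ with $u>0$ on $(t_*,t_e)$ and $u=0$ afterwards. There are two cases.

- If $\sigma<t_e$, then $\theta=\sigma$, so $\tilde V=V(\sigma)$.
- If $\sigma>t_e$, then $\theta\ge t_e$, so $\tilde V\le i(t_e)+\psi(\tilde s)$. This bound tends to $V(t_e)=V(\infty)$ as $\tilde s\uparrow s(t_e)$. Since $\tilde V$ is nonincreasing with limit $V(\infty)$, we get $\tilde V=V(\infty)=V(\sigma)$ whenever $\tilde s<s(t_e)$.

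The curves $(s,V)$ and $(\tilde s,\tilde V)$ thus meet on almost every vertical line between $s(\infty)$ and $s_0$. Both are continuous and nonincreasing in each coordinate, and they have the same endpoints. Hence they coincide.

It follows that prevalence is the same function of $s+i$ along both trajectories. By (11), the time parametrizations agree and $\tilde u=u$. ∎

### 5.3 Proof of Corollary 3

Under the stated inequality, $\bar c$ is linear on $[0,\bar a]$. Then $B_*=\infty$ by Theorem 4, and $h(x)=\min\{x,\,c(\bar a)+(1-\bar a)x\}$. By Proposition 11(d), the optimum takes only the values $0$ and $\bar a$. Being single-peaked and of finite cost, it has the form (3).

Conversely, suppose that a strategy of the form (3) is optimal. It has $V(\infty)=V(t_2)>0$, so its overshoot is positive and $B\le B_*$. It is therefore a nonzero extremal. By continuity of $\phi$, both $0$ and $\bar a$ minimize $c(a)-a\phi(t_2)$. Thus $c(a)/a\ge\phi(t_2)=c(\bar a)/\bar a$ for all $a>0$. ∎

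### 5.4 Proof of Theorem 4

By Section 5.1(ii), we may assume that $c=\bar c$. We use the bound $\psi(x)\ge(x-1)^2/(2s_0)$ for $1\le x\le s_0$.

(i) *Necessity.* Let $C(u)<\infty$ and $s(\infty)=1$. Then $V$ decreases to zero. By (11) and $i\le V$, there is a constant $A$ such that
$$\int_t^\infty i\,dr=s(t)-1+i(t)\le A\sqrt{V(t)}.$$
For large $k$, choose $T_k$ with $V(T_k)=4^{-k}$, and put $a_k=2^{-k}/(4A)$.

Convexity gives $c(a)\ge(a-a_k)_+\,c(a_k)/a_k$. Moreover, $4^ki\le1$ after $T_k$. Using (11) again,
$$
\int_{T_k}^{T_{k+1}}c(u)\,dt\ \ge\ \frac{c(a_k)}{a_k}\,4^k\int_{T_k}^{T_{k+1}}(u-a_k)\,i\,dt\ \ge\ \frac{c(a_k)}{a_k}\Big(\frac34-\frac14\Big).
$$
Hence the sum of $c(a_k)/a_k$ over large $k$ is finite. Since $c(a)/a$ is nondecreasing, this implies (9).

(ii) *Sufficiency.* Here $s_0>1$. Under a constant level $a<1$, the trajectory follows the concave curve
$$i=f_a(s)=s_0+i_0-s+\frac{\log(s/s_0)}{1-a}.$$
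The value $f_a(1)$ is strictly decreasing in $a$. It is positive at $a=0$ and, by hypothesis, negative for $a$ close to $\bar a$. So it vanishes at some $a_0\in(0,\bar a)$.

Since $f_{a_0}'(1)>0=\psi'(1)$, we can choose $x\in(1,s_0)$ with $f_{a_0}(x)>\psi(x)$ and $2(x-1)<\epsilon$. For $a$ slightly above $a_0$, we have $f_a(x)>\psi(x)$ and $f_a(1)<\psi(1)$. This level brings the trajectory to the curve $i=\psi(s)$ at some $s\in(1,x)$, in finite time and at finite cost.

From then on, use the feedback
$$u=1-\frac1{2s-1}\le2(s-1).$$
It gives $di/ds=\psi'(s)$, so the trajectory follows $i=\psi(s)$ to the point $(1,0)$. Because $|s'|=vs\,\psi(s)\ge\psi(s)/2$, the remaining cost is at most
$$4s_0\int_1^x\frac{c(2(y-1))}{(y-1)^2}\,dy,$$
which is finite by (9). ∎

### 5.5 Proof of Theorem 5

Let $M=\infty$ and assume $u\not\equiv0$. Every convex cost function is an increasing limit of nonnegative combinations of the functions $(\,\cdot-a)_+$. Hence (10) implies $C(\tilde u)\le C(u)$ for every such cost function. By Theorem 2 and Proposition 11, it suffices to find a rearrangement of $u$ that is an extremal for *some* convex cost function.

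Every integrable strategy has $s(\infty)<1$, by Theorem 4 with $c(a)=a$.

(i) *Finitely many levels.* Suppose that the positive values of $u$ are $a_1<\dots<a_n$, each taken on a set of positive measure. Set $a_0=0$. For $0\le k<n$, let $c_k(a)=(a-a_k)_+$ on $[0,a_n]$ and $c_k=\infty$ elsewhere. Write $C_k$ for the corresponding total costs, and put $B_k=C_k(u)>0$.

By Lemma 8 and weak-* lower semicontinuity of each $C_k$, some $u^*$ minimizes $J$ subject to $C_k\le B_k$ for all $k$. By Lemma 9, no minimizer satisfies all these constraints strictly. Proposition 12 therefore gives (6) and (7) for $u^*$ and $c=\sum_k\lambda_kc_k$, with $C_k(u^*)=B_k$ whenever $\lambda_k>0$.

If $\phi\equiv0$, then $c(u^*)=0$ a.e., which contradicts $\sum_k\lambda_kB_k>0$. So $\phi>0$ everywhere, by Lemma 10. If $\lambda_0=0$, then (7) forces $u^*\ge a_1$ at almost all times, which is impossible. Thus $c$ is a cost function and $u^*$ is an extremal.

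By Proposition 11(d), $u^*$ takes its values in $E=\{a_k:\lambda_k>0\}\cup\{a_n\}$. The functions
$$Q(a)=\int_0^\infty(u-a)_+\,dt,\qquad Q^*(a)=\int_0^\infty(u^*-a)_+\,dt$$
agree on $E$, and $Q^*$ is affine between consecutive points of $E$. The convex function $Q$ has a kink at every $a_k>0$. So $a_k\notin E$ would imply $Q^*(a_k)>Q(a_k)$, violating a constraint. Hence $E$ contains every $a_k$ and $Q^*=Q$. Differentiating shows that $u^*$ is a rearrangement of $u$.

(ii) *Limit of the strategies.* For general $u$, apply (i) to $u_n=2^{-n}\lfloor2^nu\rfloor$ for large $n$. This gives single-peaked extremals $u_n^*$.

Their peak times $t_*$ are bounded uniformly in $n$. Indeed, before $t_*$ we have $s>1$, so $(\log i)'\ge-u_n^*$ and $i\ge i_0\exp(-\int_0^\infty u\,dt)$, while $\int_0^\infty i\,dt\le s_0+i_0$.

By Helly's theorem, $u_n^*\to u^*$ a.e. along a subsequence. For $a>0$, each set $\{u_n^*>a\}$ is empty or is an interval touching the peak time, with length at most $a^{-1}\int_0^\infty u\,dt$. These sets therefore lie in a common bounded interval. Dominated convergence gives $Q^*(a)=Q(a)$, so $u^*$ is a rearrangement of $u$.

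(iii) *Limit of the costs.* Let $h_n$ and $\phi_n$ be the functions associated with $u_n^*$. Multiply each cost function by a constant so that $\phi_n(0)=1$. On $[0,\infty)$, the functions $h_n$ are 1-Lipschitz and satisfy $0\le h_n(x)\le x$. Along a further subsequence, they converge locally uniformly to some $h_\infty$.

The trajectories also converge locally uniformly. By Grönwall's inequality, $\phi_n$ converges to the solution of
$$\phi'=s\,h_\infty(\phi)-\phi,\qquad\phi(0)=1.$$
This solution is positive. It is bounded because $\phi'\le(s-1)\phi$ and $s(\infty)<1$.

By (7), $h_n(x)\le h_n(\phi_n)+(1-u_n^*)(x-\phi_n)$ for all $x\ge0$ and a.e. $t$. This inequality passes to the limit. Define
$$c(a)=\sup_{x\ge0}\{h_\infty(x)-(1-a)x\}.$$
Then $c$ is convex, lower semicontinuous and nonnegative, and $c(0)=0$. Moreover, $c(a)+(1-a)\phi\ge h_\infty(\phi)$ for all $a$, with equality at $a=u^*(t)$ for a.e. $t$. Thus (8) holds.

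If $c(a)=0$ for some $a>0$, then $\phi>0$ would force $u^*\ge a$ a.e., which is impossible. Finally, $c(u^*)\le u^*\phi$ is integrable. So $c$ is a cost function and $u^*$ is an extremal. ∎

### 5.6 Proof of Theorem 6

The functionals $C$, $N$ and $\operatorname{Var}$ are lower semicontinuous under a.e. convergence. By Lemma 8, $J$ is continuous along a.e. convergent sequences with $K\le B$.

(i) *No fixed charge.* Let $\kappa_0=0$. An integrable $u$ and its rearrangement $u^*$ from Theorem 5 satisfy
$$C(u^*)=C(u),\qquad\operatorname{Var}(u^*)=2\operatorname{ess\,sup}u\le\operatorname{Var}(u).$$
An integrable minimizer must therefore equal $u^*$.

Replacing a feasible $u$ by $u1_{[0,T]}$ does not increase $K$, and changes $J$ arbitrarily little when $T$ is large. So there is a minimizing sequence of single-peaked strategies. By Helly's theorem, a subsequence converges a.e. to a minimizer. The limit is single-peaked or nondecreasing, and in the latter case it vanishes because its cost is finite.

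(ii) *Fixed charge: durations.* Let $\kappa_0>0$ and let $c$ be convex. Feasible strategies are step functions with boundedly many steps, so a minimizer $u$ exists by Helly's theorem. Assume $u\not\equiv0$.

After a wait $d_0\ge0$, the strategy takes levels $a_1,\dots,a_n$ on consecutive intervals of lengths $d_k>0$, and it vanishes after a time $T$. Consecutive levels differ, and $a_1,a_n>0$. Set $a_0=a_{n+1}=0$.

Let $(q,p)(t)$ be the gradient of $V(T)$ with respect to $(s(t),i(t))$. Put $\phi=si(p-q)$ and $\eta=ip$. The adjoint equations of (1) give (6) with $\mu=0$, and $\phi(T)=\eta(T)=i(T)$. The quantity $b_k=\eta-(1-a_k)\phi$ is constant on the $k$th interval. Put also $b_0=\eta(d_0)-\phi(d_0)$. The usual sensitivity formulas are
$$
\frac{\partial V(\infty)}{\partial d_k}=-b_k,\qquad\frac{\partial V(\infty)}{\partial a_k}=-d_k\bar\phi_k,
$$
where $\bar\phi_k$ is the mean of $\phi$ on the $k$th interval.

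With the levels fixed, the constraints are linear in the durations. The Karush–Kuhn–Tucker conditions therefore give $b_0\le0$ and $b_k=\lambda c(a_k)$ for $k\ge1$, with $\lambda\ge0$. Since $b_n=a_ni(T)>0$, we have $\lambda>0$.

It follows that $a_1\phi(d_0)=b_1-b_0>0$. Also $(\phi/i)'=sb_k/i\ge0$ on the $k$th interval. Hence $\phi>0$ on $[d_0,T]$. Because $q'=-v\phi/s$ and $\phi'=siq$, the function $\phi$ is single-peaked on $[d_0,T]$. It is not constant on any interval with $a_k<1$.

(iii) *Fixed charge: levels.* Suppose that $u$ is not single-peaked. Then there are $j<k<l$ such that $a_k$ is a strict local minimum of the sequence of levels, and $a_j,a_l>a_k$ are strict local maxima.

Lower $a_j$ by $\epsilon/d_j$ and raise $a_k$ by $\epsilon/d_k$. For small $\epsilon$, this increases neither $N$ nor $\operatorname{Var}$. By convexity it does not increase $C$. Optimality gives $\bar\phi_k\le\bar\phi_j$, and similarly $\bar\phi_k\le\bar\phi_l$.

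But $\phi$ is single-peaked, so $\phi\ge\min\{\bar\phi_j,\bar\phi_l\}$ throughout the $k$th interval. As $\phi$ is not constant there, $\bar\phi_k>\min\{\bar\phi_j,\bar\phi_l\}$. This is a contradiction. ∎

## Appendix A Compactness

Appendix A treats the long-time behaviour of trajectories. Appendix B describes extremals, and Appendix C shows that optimal strategies are extremals.

### A.1 Final state

**Lemma 7.** *For every strategy, $i(\infty)=0$, $s(\infty)>0$, and $\max\{i,s+i-1\}$ is nonincreasing. If $C(u)<\infty$, then:*

- *for $0<\epsilon<1$, the set $\{u\ge\epsilon\}$ has measure at most $C(u)/c_\epsilon$, where $c_\epsilon=\min\{1,\min_{[\epsilon,1]}c\}>0$;*
- *$s(\infty)\le1$, and $s(t)>s(\infty)$ for all $t$.*

*Among strategies of finite cost, $J$ is a continuous and strictly increasing function of $V(\infty)$.*

*Proof.* By (11), $\int_0^\infty i\,dt\le s_0+i_0$. Since $i$ is Lipschitz, $i(\infty)=0$. Since $(\log s)'\ge-i$, we have $s(\infty)>0$. The maximum equals $s+i-1$ while $s>1$ and equals $i$ afterwards. It is nonincreasing in both regimes.

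Lower semicontinuity gives $c_\epsilon>0$, and the bound on the measure follows. Suppose that $s(\infty)>1$, and choose $\epsilon$ with $(1-\epsilon)s(\infty)>1$. Then $(\log i)'$ is always at least $-1$, and it exceeds a positive constant outside a set of finite measure. This contradicts $i(\infty)=0$.

The equality $s(t)=s(\infty)$ would require $u=1$ after $t$, at infinite cost. Finally, $V(\infty)=\psi(s(\infty))$, and $\psi$ is continuous and strictly decreasing on $(0,1]$. ∎

### A.2 Continuity of total incidence

**Lemma 8.** *Let $C(u_n)\le B$. Assume that $u_n\to u$ a.e., or that $c$ is convex and $u_n\to u$ in the weak-\* topology of $L^\infty$. Then $C(u)\le\liminf C(u_n)$, the trajectories converge locally uniformly, and $J(u_n)\to J(u)$.*

*Proof.* The first claim is Fatou's lemma, combined with Mazur's lemma on bounded intervals in the convex case. The second follows from the Arzelà–Ascoli theorem, because (1) is affine in $u$ and has unique solutions.

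Given $\epsilon$, choose $T$ with $\max\{i(T),s(T)+i(T)-1\}<\epsilon c_\epsilon$. For large $n$, Lemma 7 gives $i_n<\epsilon c_\epsilon$ on $[T,\infty)$. Splitting according to whether $u_n<\epsilon$, we get
$$\int_T^\infty u_ni_n\,dt\le\epsilon(s_0+i_0)+\epsilon B.$$
The same bound holds for $u$. By (11), $V_n(\infty)\to V(\infty)$. ∎

### A.3 Using a leftover budget

**Lemma 9.** *Let $u$ have finite cost, respect the cap, and satisfy $s(\infty)<1$. Fix $a\in(0,1]$ and $\delta>0$. For large $T$, the strategy $u1_{[0,T]}+a1_{(T,T+\delta]}$ respects the cap and has a smaller total incidence than $u$.*

*Proof.* Choose $T_0$ with $\kappa=1-s(T_0)>0$, and let $T\ge T_0$. After $T$, prevalence decreases under any control, so the cap is respected.

By (11), the new strategy lowers $V$ after time $T$ by at least $a\delta e^{-\delta}i(T)$. The old one lowers it by at most
$$
i(T)\int_0^\infty u(T+t)e^{-\kappa t}\,dt\le i(T)\Big(\frac\epsilon\kappa+\big|\{t>T:u(t)\ge\epsilon\}\big|\Big)
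$$
for every $\epsilon>0$. By Lemma 7, the left side is $o(i(T))$ as $T\to\infty$. ∎

## Appendix B Extremals

### B.1 The marginal benefit

**Lemma 10.** *Suppose that (6) and (7) hold on an interval starting at $0$, for some $c\ge0$ with $c(0)=0$, and with $\phi$ of arbitrary sign. Then*
$$
d\phi=(s\eta-\phi)\,dt-s\,d\mu=siq\,dt-s\,d\mu, \tag{17}
$$
*and $\phi(t)\exp(-\int_0^t(s-1)\,dr)$ is nonincreasing.*

*If $\phi\ge0$ on $[0,\infty)$, then $\{\phi>0\}=[0,t_0)$ for some $t_0\in[0,\infty]$, and $i(t_0)=M$ if $0<t_0<\infty$.*

*For $M=\infty$, conditions (6) and (7) with $\phi\ge0$ are equivalent to (8).*

*Proof.* Differentiating $\phi=s(\eta-iq)$ and using (1) and (6) gives (17). Taking $a=0$ in (5) gives $\eta\le\phi$. Hence $d\phi\le(s-1)\phi\,dt$, which proves the monotonicity and gives the form of $\{\phi>0\}$.

If $\phi\ge0$, then $\eta\ge0$, so $\phi'\ge-\phi$ off the support of $\mu$. Thus $\phi$ can pass from positive values to zero only on that support.

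For $M=\infty$, equations (7) and (17) give (8). Conversely, assume (8), and put $\eta=h(\phi)$ and $q=(s\eta-\phi)/(si)$. For a.e. $t$, the locally Lipschitz function $r\mapsto\eta(r)-v(t)\phi(r)$ has a maximum at $r=t$. Hence $\eta'=v\phi'$ a.e. Differentiating $q$ then gives $q'=-v\phi/s$. ∎

### B.2 Shape

Deducing a single peak from the costate equations follows the approach of Kruse and Strack [9].

**Proposition 11.** *Let $u\not\equiv0$ be an extremal, and let $t_*=\inf\{t:q(t)\le0\}$.*

*(a) The time $t_*$ is finite. We have $q>0$ and $s>1$ on $[0,t_*)$, and $q\le0$ on $[t_*,\infty)$.*

*(b) On $[t_*,\infty)$, $i$ is strictly decreasing and $u$ is nonincreasing. Moreover, $\mu(t_*,\infty)=0$. Either $\phi\equiv0$ on $[t_*,\infty)$, or $q(t)<0$ whenever $s(t)<s(t_*)$.*

*(c) The strategy has the form (4) with $t_3=t_*$, and prevalence is single-peaked. If the cap is never reached, one can take $t_1=t_2=0$.*

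*(d) If $M=\infty$, then for a.e. $t$, either $h$ is differentiable at $\phi(t)$ or $u(t)\in\{0,1\}$.*

*Proof.* Suppose that $a$ and $b$ are minimizers in (5) at $x$ and $y$, respectively, with $x<y$. Adding the two minimality inequalities gives $a\le b$. So wherever $\phi$ is strictly monotone, $u$ is monotone in the same direction.

(a) The function $q$ is continuous and nonincreasing. Where $q>0$, we have $s\phi\ge s\eta>\phi$, so $s>1$.

Suppose that $q>0$ at all times. By (17), $\phi$ is strictly increasing beyond the bounded set $\{i=M\}$. Then $u$ is eventually nondecreasing, and finite cost forces it to vanish eventually. Together with $s>1$, this contradicts $i(\infty)=0$.

(b) For a.e. $t>t_*$, equations (6) and (7) give
$$0\ge siq=s\,c(u)+(vs-1)\phi.$$
Where $\phi>0$, this implies $vs<1$ unless $u=0$ and $s=1$. The exception occurs only on a null set, because $s'=0$ a.e. on $\{s=1\}$.

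Where $\phi=0$, we have $u=0$. Hence the time $t_0$ of Lemma 10 is positive. If it is finite, then $i(t_0)=M$ and $u=0$ afterwards. The cap then forces $s(t_0)\le1$, so $vs<1$ after $t_0$. In all cases $i'<0$ a.e. after $t_*$, and therefore $\mu(t_*,\infty)=0$.

On $[t_*,\infty)$, the function $\phi$ is now identically zero or everywhere positive. In the first case $u=0$ there. In the second case, $q$ may vanish on an initial interval. On that interval $q'=0$, so $u=1$ and $s=s(t_*)$. Afterwards $q<0$, so $\phi$ is strictly decreasing and $u$ is nonincreasing.

(c) On any subinterval of $(0,t_*)$ where $i<M$, the function $\phi$ is strictly increasing. There $u$ is nondecreasing, so $(\log i)'=vs-1$ is nonincreasing and $\log i$ is concave. Prevalence therefore cannot leave the cap and return to it.

Thus $\{i=M\}$ is empty or is an interval $[t_1,t_2]\subset(0,t_*]$, on which $vs=1$ a.e. The claims follow from this and (b). Finite cost forces $u(\infty)=0$.

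(d) The concave function $h$ has at most countably many points of nondifferentiability. Let $x$ be one of them. Almost everywhere on $\{\phi=x\}$ we have $\phi'=0$, hence $q=0$, hence $q'=0$, and hence $v\phi=0$. So either $u=1$, or $\phi=0$ and $u=0$. ∎

## Appendix C Multipliers

We use the following special case of the maximum principle with state constraints [14, Theorem 9.3.1]. Suppose that $(x,\omega)$ minimizes a finite convex function $g(x(T))$ subject to
$$x'=f(x,\omega),\qquad\omega(t)\in\Omega,\qquad\ell(x(t))\le0,\qquad x(T)\in\Gamma,$$
with $x(0)$ fixed. Here $\Omega$ is a Borel set, $\ell$ is affine, and $\Gamma$ is closed and convex. The map $f$ is Borel and is $C^1$ in $x$, with $\partial_xf$ bounded locally in $x$, uniformly in $\omega$.

Then there exist a number $\nu\ge0$, a finite measure $\mu\ge0$ on $\{t:\ell(x(t))=0\}$, and a function $P$ of bounded variation, not all zero, such that
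$$-dP=(\partial_xf)^{\top}P\,dt+\nabla\ell\,d\mu,\qquad P(T)\in\nu\,\partial g(x(T))+N_\Gamma(x(T)),$$
and $\omega(t)$ minimizes $P(t)\cdot f(x(t),\cdot)$ over $\Omega$ for a.e. $t$. Here $N_\Gamma$ is the normal cone.

**Proposition 12.** *Let $c_1,\dots,c_n:[0,1]\to[0,\infty]$ be lower semicontinuous functions that are finite on the same set $A$ and whose sum is a cost function. Let $u$ respect the cap and satisfy $C_k(u)\le B_k<\infty$ for all $k$. Assume that no strategy $\tilde u$ respecting the cap has $J(\tilde u)\le J(u)$ and $C_k(\tilde u)<B_k$ for all $k$.*

*Then there are $\lambda_k\ge0$, not all zero, such that (6) and (7) hold with $\phi\ge0$ for the function $c$ equal to $\sum_k\lambda_kc_k$ on $A$ and to $\infty$ elsewhere. Moreover, $C_k(u)=B_k$ whenever $\lambda_k>0$.*

*Proof.* (i) *Finite horizon.* Let $T$ be so large that $\max\{i(T),s(T)+i(T)-1\}<M$. On $[0,T]$, consider controls $(a,\rho)$ with values in $A\times[\frac12,2]$. The dynamics are (1) with level $a$ and with both right-hand sides multiplied by $\rho$. The factor $\rho$ represents a change of time.

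Add states $z_k$ with $z_k'=\rho\,c_k(a)$ and $z_k(0)=0$. Impose the cap and the terminal constraints
$$\tilde s(T)+\tilde i(T)=s(T)+i(T),\qquad\tilde s(T)\ge s(T).$$
We claim that $(u,1)$ minimizes
$$g=\max_k\Big\{z_k(T)+\int_T^\infty c_k(u)\,dt-B_k\Big\}.$$
By hypothesis, its value is $0$. Suppose that some other control gives $g<0$, and undo its change of time. Its terminal state has vulnerability $\tilde V\le V(T)$. By Lemma 7, every continuation from that state respects the cap.

If $\tilde V\le V(\infty)$, continue without intervention. Otherwise, choose $T'\ge T$ with $V(T')=\tilde V$. The level curve $\{V=\tilde V,\ i>0\}$ is a single uncontrolled orbit, along which $s+i$ decreases. So without intervention we reach $(s(T'),i(T'))$, and from there we follow $u$. In both cases the resulting strategy contradicts the hypothesis.

(ii) *Maximum principle.* Write $P=(q,p,\lambda_1,\dots,\lambda_n)$, chosen right-continuous. The $\lambda_k$ are nonnegative constants with sum $\nu$, and they vanish unless $C_k(u)=B_k$.

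Put $\phi=si(p-q)$ and $\eta=ip$. After a constant factor is absorbed into $\mu$, the adjoint equations become (6). The Hamiltonian is
$$\rho\,\big(c(a)+(1-a)\phi-\eta\big).$$
It is minimized at $(u,1)$. Since $\rho=1$ is an interior value, the bracket vanishes at $a=u$ and is nonnegative for all $a$. This is (7).

The terminal condition gives $p(T)\ge q(T)$, so $\phi(T)\ge0$. By Lemma 10, $\phi\ge0$ on $[0,T]$.

(iii) *Infinite horizon.* Normalize the multipliers by
$$\sum_k\lambda_k+|\phi(0)|+|\eta(0)|+\mu[0,\infty)=1.$$
All the measures are supported on the fixed compact set $\{i=M\}$, which excludes $0$. Along a sequence $T\to\infty$, the constants and initial values converge and the measures converge weakly. The normalization is preserved.

Equations (6) form a linear system for $(q,\eta)$ with forcing $\mu$. Their solutions therefore converge at every time that is not an atom of the limiting measure. Thus (6), (7) and $\phi\ge0$ hold on $[0,\infty)$.

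(iv) *Nondegeneracy.* Suppose that all $\lambda_k$ vanish. Then (7) forces $u=\bar a$ a.e. on the set $\{\phi>0\}=[0,t_0)$ of Lemma 10. Finite cost gives $t_0<\infty$.

If $t_0>0$, then $i(t_0)=M$. The permanent intervention $u\equiv\bar a$ would then reach the cap, contrary to our assumption on $M$. If $t_0=0$, then $\phi\equiv\eta\equiv0$, and (17) gives $\mu=0$. This contradicts the normalization. ∎
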